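# Wake-mediated forces in a dilute impurity cluster: Lorentzian statistics and the exact form of the heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurities immersed in a driven hard-core lattice gas act on one another through their wakes. Numerical solutions of the mean-field kinetics indicate that the forces inside a random cluster have a heavy-tailed distribution, but the distribution has not been identified. We derive it for dilute clusters from the full nonlinear equations, with multiple scattering controlled to all orders. Away from half filling, in any dimension $d\ge2$, the local density and the drag force follow a Lorentzian (Cauchy) law whose width is proportional to the impurity density $\phi$. Both tails decay as the inverse square of the deviation and have the same amplitude, which is fixed by the one-impurity problem. The cluster radius may grow as an arbitrarily large power of $1/\phi$. In two dimensions and at weak drive, the half-width is $\frac{\pi}{3}\sqrt{2\pi/e}\,\phi$ times the drag on an isolated impurity.

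## I. Motivation & Model

Kliushnychenko and Lukyanets found numerically that a disordered impurity cluster in a gas stream develops large local density deviations [1], and that the forces on its members have heavy tails [2]. Their evidence for the tails is a kernel density estimate for one cluster. It gives no exponent, amplitude or dependence on parameters. The wake of one obstacle and the pair force have been analysed in the linear approximation [3]. For a noninteracting gas, the mean drift is known to first order in the obstacle density [4].

Stable laws for sums of independent long-range fields go back to Holtsmark [5], and dilute dipoles give a Lorentzian [6]; see [7,8] for later developments. These theories assume that the fields add. Wakes do not add, because every impurity rescatters the others' wakes and the gas is nonlinear. Rigorous dilute expansions that include rescattering, such as [9], concern averaged coefficients of linear media. Here we obtain the distribution itself in the nonlinear model of [1,2].

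Sites of $\mathbb Z^d$ are written $r=(x,y)$ with $y\in\mathbb Z^{d-1}$. The drive $0<g<1$ points along the unit vector $\mathbf e$ of the $x$ axis. Impurities occupy a finite set $U$, and the gas fills the infinite component $V$ of its complement. A bond is *open* if both its ends lie in $V$. Orient each bond $(i,j)$ positively and put $t=x_j-x_i\in\{0,1\}$. The mean-field current is

$$J_{ij}=(1+gt)\,n_i(1-n_j)-(1-gt)\,n_j(1-n_i) \tag{1}$$

on open bonds, and zero on closed ones.

Let $n_0$ be the bath fraction. Put $v=n-n_0$ on $V$ and $v=0$ elsewhere. A *steady state* has $\operatorname{div}J=0$, $0\le n\le1$ and finite dispersion $\sum v^2$. It exists and is unique (Lemma 2). The drag on the impurity at $j$ is the lattice form of the excess-pressure force of [1,3],

$$f=v(j-\mathbf e)-v(j+\mathbf e).$$

The map $n\to1-n$, $x\to-x$ preserves the equations and the drag. We exclude half filling and therefore take $0<n_0<1/2$.

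## II. Collective Scattering Law

Each site of $\Omega=R\Omega_0$, where $\Omega_0$ is a fixed convex body, holds an impurity independently with probability $\phi$. We let

$$\phi\to0,\qquad \phi^{-2/(d+1)}\ll R\le\phi^{-K}, \tag{2}$$

with $K$ fixed but arbitrary. A *bulk* site is one whose distance from $\partial\Omega$ is at least a fixed fraction of $R$.

Let $f_1(n_0)$ be the drag on an isolated impurity, and let $A$ be its wake amplitude, defined in Eq. (8). Put $\nu=(d-1)/2$ and $\Phi(\zeta)=(|\zeta|^2-\nu)e^{-|\zeta|^2}$ for $\zeta\in\mathbb R^{d-1}$. Define

$$\sigma_d=\frac{2\pi\nu^\nu e^{-\nu}}{(d+1)\Gamma(\nu)},\qquad m_d=-\frac{2}{(d+1)\pi^\nu}\int\Phi\ln|\Phi|\,d\zeta .$$

In particular $\sigma_2=\frac13\sqrt{2\pi/e}$ and $\sigma_3=\pi/2e$. Let $Z$ have probability density $1/[\pi(1+z^2)]$.

**Theorem.** *The amplitude $A$ is positive, and $f_1'=df_1/dn_0$ vanishes at most at isolated values of $n_0$. In the limit (2):*

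*i) At a bulk site, $v/(A\phi)$ converges in law to $m_d+\sigma_dZ$.*

*ii) If $f_1'\neq0$, the drag on a bulk impurity satisfies*

$$\frac{f-f_1}{Af_1'\phi}\ \Longrightarrow\ m_d+\sigma_dZ .$$

*The histogram over all impurities of a single cluster converges in probability to the same law.*

*iii) If $f_1'\ne0$, then whenever $s\to0$ and $s/\phi\to\infty$,*

$$\mathbb P\big[\pm(f-f_1)>s\big]\sim\frac{\gamma}{\pi s},\qquad \gamma=\sigma_dA|f_1'|\,\phi. \tag{3}$$

The mechanism is geometric. A wake has depth $x^{-(d+1)/2}$ and cross-section $x^{(d-1)/2}$, so it exceeds $s$ in a volume proportional to $1/s$. Its integral over each cross-section vanishes, which makes the two tails equal.

The difficulty is that asymmetric pairs of impurities deflect the stream sideways, and their wakes decay more slowly. Added in absolute value they contribute $\phi^2R^{1/2}$, which can far exceed $\gamma$. Section IV shows that they cancel.

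## III. Wake of a Single Impurity

Put $j_0=2gn_0(1-n_0)$, $a=g(1-2n_0)$ and $c=2a$. On open bonds,

$$J=tj_0+J^{\rm lin}(v)-2gt\,v_iv_j,\qquad J^{\rm lin}(v)=v_i-v_j+at(v_i+v_j).$$

Define the bond field

$$\mathcal D_U(v)=\begin{cases}tj_0+J^{\rm lin}(v1_V)&\text{on closed bonds},\\ 2gt\,v_iv_j&\text{on open bonds}.\end{cases}$$

Let $G$ be the decaying Green function of $L=\operatorname{div}J^{\rm lin}$, and put $\mathcal KD=G*\operatorname{div}D$. By the maximum principle for $L$, a steady state satisfies

$$v=\mathcal K\mathcal D_U(v). \tag{4}$$

Conversely, (4) implies $L(v1_{V^c})=-\operatorname{div}J$. The right side vanishes on the finite set $V^c$, so $v=0$ there and $\operatorname{div}J=0$ everywhere. Since $\mathcal D_U$ is quadratic,

$$\mathcal D_U(v)-\mathcal D_U(u)=\mathcal D_U'\big(\tfrac{u+v}2\big)(v-u). \tag{5}$$

Distances and boxes refer to the parabolic norm $\|r\|=\max(|x|^{1/2},|y_1|,\dots,|y_{d-1}|)$ unless stated otherwise. We write $\langle r\rangle=1+\|r\|$ and $Q=d+1$, so that a box of radius $\lambda$ has volume of order $\lambda^Q$. The sign $\lesssim$ means inequality up to a constant independent of $\phi$.

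The symbol of $L$ is $2\sum_\mu(1-\cos k_\mu)+ic\sin k_x$. Its modulus is comparable to $\|k\|^2$, and it equals $ick_x+|k_y|^2+O(\|k\|^4)$. Decomposing the Fourier integral into dyadic shells in $\|k\|$ and integrating by parts gives, for $r\ne0$,

$$|\nabla^mG|\lesssim\langle r\rangle^{2-Q-m},\qquad|\nabla^m(G-G_\infty)|\lesssim\langle r\rangle^{-Q-m}. \tag{6}$$

Here an $x$-difference counts twice in $m$, and

$$G_\infty=c^{-1}(4\pi x/c)^{-\nu}e^{-c|y|^2/4x}\,1_{x>0}.$$

Thus the longitudinal kernel of $\mathcal K$ is $O(\langle r\rangle^{-Q})$ and the transverse one is $O(\langle r\rangle^{1-Q})$. Both lie in $\ell^2$.

Fix $\eta>0$ with $g(1+2\eta)<1$. Appendix A proves two lemmas, valid for $0\le n_0<1/2$.

**Lemma 1.** *Let $u\in\ell^2$ be real, with $n_0+u$ within $\eta$ of $[0,1]$. Then $z=\mathcal K\mathcal D_U'(u)z$ has no nonzero solution in $\ell^2$. If $|u|\lesssim\langle r\rangle^{1-Q}$, it has no nonzero bounded solution.*

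**Lemma 2.** *There is a unique steady state, and $|v(r)|\le C\langle\operatorname{dist}(r,U)\rangle^{1-Q}$. The constant depends on $U$ only through $|U|$, and is locally uniform in $n_0$.*

### A. Amplitude and susceptibility

Let $w$ be the steady state for $U=\{0\}$, let $D^{1}=\mathcal D_{\{0\}}(w)$, and let $w_\perp$ be the value of $w$ at the transverse neighbours of the origin. By symmetry, the transverse part of $D^1$ has divergence $w_\perp\Delta_y\delta_0$.

Equations (4) and (6) then give $|w|\lesssim\langle r\rangle^{-Q}$, and hence $|D^1|\lesssim\langle r\rangle^{-2Q}$. Expanding the kernel and using $\Delta_yG_\infty=c\,\partial_xG_\infty$, we find

$$w=w_\infty+O(\langle r\rangle^{-Q-1}),\qquad w_\infty=P\,\partial_xG_\infty=\frac{A\,\Phi(\zeta)}{q}\,1_{x>0}. \tag{7}$$

Here $\zeta=y\sqrt{c/4x}$, $q=x(4\pi x/c)^\nu$, and

$$cA=P=2j_0+f_1+a\,[w(-\mathbf e)+w(\mathbf e)+2w_\perp]+2g\sum_iw_iw_{i+\mathbf e}. \tag{8}$$

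To determine the sign of $P$, put $\Psi(n)=gn^2-\frac23gn^3$ and $\Delta=n_i-n_j$. On every open bond,

$$J_{ij}\Delta=t\,[\Psi(n_i)-\Psi(n_j)]+\Delta^2\big(1+\tfrac23gt\Delta\big). \tag{9}$$

Summation over bonds, justified in Appendix A, gives

$$\tfrac13\sum\Delta^2\le\Psi(n_{-\mathbf e})-\Psi(n_{\mathbf e}).$$

The left side is positive because a constant is not a steady state. Since $0\le\Psi'\le g/2$, we obtain $f_1>0$ and $\sum\Delta^2\le\frac32gf_1$. Inserting $w\ge-n_0$ and $w_iw_j\ge-\Delta^2/4$ in (8) yields

$$P\ge4gn_0^2+\big(1-\tfrac34g^2\big)f_1>0.$$

The map $v\mapsto v-\mathcal K\mathcal D_{\{0\}}(v)$ on $\ell^2$ is analytic in $v$ and $n_0$, because the lower bound on the symbol persists for $\operatorname{Re}a>0$. Its derivative is the identity minus a compact operator, and is injective by Lemma 1. The implicit function theorem and Lemma 1 show that $f_1$ is analytic on $[0,1/2)$. Since $f_1(0)=0<f_1(n_0)$, the zeros of $f_1'$ are isolated. This proves the first sentence of the theorem.

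### B. Weak drive in two dimensions

Let $g\to0$ in the equation $D=\mathcal D_{\{0\}}(\mathcal KD)$ on $\ell^1$. The kernel of $\mathcal K$ converges uniformly to that of the lattice Laplacian, and its squared $\ell^2$ norm is $O(\ln(1/g))$. The nonlinear term is therefore of relative order $g^2\ln(1/g)$.

The limiting linear problem is uniquely solvable by the maximum principle. Its solution has $w_\perp=0$ and a common value $D$ on the two longitudinal bonds of the impurity. The square-lattice value $G(0)-G(2\mathbf e)=1-2/\pi$ [10] gives $D=j_0+(1-2/\pi)D$. Hence

$$P\sim\pi j_0,\qquad f_1\sim(\pi-2)j_0,$$

the first relation being the classical site-defect coefficient [11]. The contraction argument is uniform for complex $n_0$ near the given value, so we may differentiate: $f_1'\sim(\pi-2)c$. Therefore

$$\lim_{g\to0}\frac{\gamma}{\phi f_1}=\frac\pi3\sqrt{\frac{2\pi}{e}}\approx1.59,\qquad\text{for every }n_0\ne\tfrac12 . \tag{10}$$

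## IV. Density Deviations inside a Random Cluster

**Proposition 1.** *Uniformly in $r$,*

$$\mathbb E\,\Big|v(r)-\sum_{j\in U}w(r-j)\Big|\lesssim\phi^{1.05}.$$

The error is thus smaller than the width $\phi$ of the Lorentzian. We first solve the problem with $G$ cut off, and then remove the cutoff in finitely many steps. Set

$$\lambda_1=\lceil\phi^{-2/3}\rceil,\qquad\delta=\phi^{0.9},\qquad\beta=Q-1.01,\qquad\mathsf L=\ln^2\phi .$$

The number $\kappa>0$ is small and depends only on $d$ and $K$. "With high probability" (w.h.p.) means with probability at least $1-\phi^B$, where $B$ can be fixed as large as we wish. Constants may depend on $B$. We write $O(\phi^\infty)$ for a quantity smaller than every power of $\phi$.

### A. Number fluctuations in a box

Put

$$\Sigma(r)=\sum_{j\in U}\langle r-j\rangle^{-Q},\qquad\Pi(r)=\sum_{j\ne j'\in U}\langle r-j\rangle^{-Q}\langle r-j'\rangle^{-Q}.$$

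Call a configuration of diameter $O(\phi^{-K})$ *sparse* if it has the following properties.

- Every box of radius $\phi^{-1/(2Q)}$ holds at most $M$ impurities.
- Every box of radius $\rho\ge1$ holds at most $\phi^{-\kappa}(1+\phi\rho^Q)$ impurities.
- The average of $\Pi$ over every box of radius $\lambda_1$ is at most $\delta^2$.

For a large constant $M$, these hold w.h.p. The first follows from a union bound. For the others, let $Y$ be a box count or a box sum of $\Pi$. Forcing $2m$ given sites to be occupied raises $\mathbb EY$ by at most $C_m$. Expanding $Y^m$ therefore gives $\mathbb EY^m\le C_m(1+\mathbb EY)^m$. Now apply Markov's inequality to the polynomially many relevant boxes, using $\mathbb E\Pi\lesssim\phi^2\mathsf L$ and $\phi^2\lambda_1^Q\ge1$.

Let $N(\tau)$ be one plus the largest count in a box of radius $\tau$. For sparse $U$, summation over dyadic $\tau$ gives

$$\sum_{\rho\le\tau\le C\lambda_1}N(\tau)\tau^{-\beta}\lesssim\rho^{-\beta}+\phi^{1/4},\qquad\sum_{j\in U}(\langle r-j\rangle+\lambda_1)^{-Q}\lesssim\phi^{1-2\kappa}. \tag{11}$$

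Any cavity is enclosed by impurities connected through nearest or diagonal neighbours [12]. It therefore has bounded size and lies next to a group of at most $M$ impurities.

### B. Scattering at short range

Define $\mathcal K_\lambda$ by multiplying $G$ by a fixed smooth even function of $(x/\lambda^2,y/\lambda)$. This function equals one for $\|r\|\le\lambda/2$ and zero for $\|r\|\ge\lambda$. Write $\mathcal K_{\rm s}=\mathcal K_{\lambda_1}$ and $W(r)=\langle r\rangle^{-\beta}e^{-\|r\|/\lambda_1}$. Then $|\mathcal K_{\rm s}S|\lesssim W*|S|$.

**Lemma 3.** *Let $U$ be sparse. Suppose that*

$$|u|\lesssim\langle\operatorname{dist}(r,U)\rangle^{1-Q}+\phi^\kappa,\qquad|\operatorname{Im}u|\lesssim\phi^\kappa,\qquad\operatorname{dist}(n_0+u,[0,1])\le\eta .$$

*For small $\phi$, the operator $I-\mathcal K_{\rm s}\mathcal D_U'(u)$ has a uniformly bounded inverse on $\ell^\infty$. If $|F|\le W*S$ with $S\ge0$ bounded, the image of $F$ under this inverse is $O(W*S)$.*

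The proof is in Appendix B. We use the lemma to solve

$$v=h+\mathcal K_{\rm s}\mathcal D_U(v) \tag{12}$$

for any complex field $h$ with $\sup|h|<\delta$.

**Construction.** Link impurities that lie within $\ell=\phi^{-\kappa}$ of each other. Each resulting group has at most $M$ members. Within distance $\ell/3$ of a group, let $\tilde v$ be the steady state of that group alone. Elsewhere put $\tilde v=0$.

By Lemma 2 and (11), $\tilde v-\mathcal K_{\rm s}\mathcal D_U(\tilde v)=O(\phi^{1.9\kappa})$. The quadratic part of $\mathcal K_{\rm s}\mathcal D_U$ has norm $O(\ln\lambda_1)$. Lemma 3 and the contraction principle give a unique solution of (12) with $\sup|v-\tilde v|\le\phi^\kappa$. It is holomorphic in $h$ and real for real $h$.

**Accuracy.** Let $D^0=\sum_{j\in U}D^1(\cdot-j)$ and $u=h+\mathcal K_{\rm s}D^0$. We have $|(\mathcal K-\mathcal K_{\rm s})D^1|\lesssim(\langle r\rangle+\lambda_1)^{-Q}$, so (11) gives $u=\sum_jw(\cdot-j)+O(\delta)$. The one-impurity terms cancel in $S=\mathcal D_U(u)-D^0$, leaving

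$$|S|\lesssim S_*:=\Pi+\delta\Sigma+\delta^2 .$$

On bonds near two impurities, this holds simply because $\Pi$ is bounded below there.

By (5), the difference $z=v-u$ obeys

$$z=\mathcal K_{\rm s}[\mathcal D_U'(v-z/2)z+S].$$

A site with $|z|>\eta$ must have two impurities within a fixed distance. Otherwise we could pass to a local limit with at most one impurity, where $u$ and $v$ coincide by Lemma 2. On such sites replace $v-z/2$ by $v$. This changes $S$ by $O(\Pi)$ and makes Lemma 3 applicable. Thus

$$|v-h-\mathcal K_{\rm s}D^0|\lesssim W*S_* . \tag{13}$$

Box averages of $S_*$ at scale $\lambda_1$ are $O(\delta^2)$, and $\sum W\lesssim\lambda_1^{1.01}$. The longitudinal part of $|\mathcal D_U(v)-D^0|$ therefore has box averages $O(\lambda_1^{1.01}\delta^2)$. The transverse part is supported next to impurities, and the sum of $W$ over impurities is bounded by (11). Its box averages are $O(\delta^2)$.

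To record both bounds, let $\|h\|_\lambda=\sup|h|+\lambda\operatorname{Lip}h$ in the parabolic metric, and define

$$[D]_\lambda=\lambda^{-Q}\sup_\chi\Big(\big|\textstyle\sum\chi D^x\big|+\lambda\big|\textstyle\sum\chi D^y\big|\Big).$$

Here $\chi$ is evaluated at bond midpoints, is supported in a box of radius $\lambda$, and has $\|\chi\|_\lambda\le1$. We have shown

$$[\mathcal D_U(v)-D^0]_{\lambda_1}\le\phi^{1.12}. \tag{14}$$

**Locality.** Suppose that two pairs $(U,h)$ agree within distance $\lambda_1\mathsf L$ of a point. Subtract their equations, and apply Lemma 3 with $u$ equal to the mean of the two solutions in the half-size box and to the first solution outside it. The source is bounded and vanishes within distance $\lambda_1\mathsf L/3$ of the point. The solutions therefore differ near the point by $O(\phi^\infty)$.

### C. Cancellation at long range

Following the renormalization idea of Bricmont and Kupiainen [13], we use reflection symmetry to average the transverse sources one scale at a time. Let $b$ be a power of two of order $\phi^{-1/20}$, and put

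$$\lambda_k=b^{k-1}\lambda_1,\qquad\delta_k=4^{1-k}\delta,\qquad\epsilon_k=\phi^{1.12-k\kappa}.$$

We need only $k\le k_*$, where $k_*$ depends on $d$ and $K$. Choose $\kappa$ so that $\epsilon_k\le\phi^{1.1}$ throughout.

**Inductive claim.** There is a class $\mathcal A_k$ of sparse configurations, invariant under translations and transverse reflections. It contains w.h.p. the random configuration of any convex region of diameter $O(\phi^{-K})$. For $U\in\mathcal A_k$ and $\|h\|_{\lambda_k}<\delta_k$, the equation

$$D=\mathcal D_U(h+\mathcal K_{\lambda_k}D)$$

has a solution $\mathcal F_k(U,h)$ with the following properties.

(a) It is holomorphic in $h$, real for real $h$, and covariant under the above symmetries. It is a value of the short-range solution $\mathcal F_1(U,\cdot)$.

(b) $[\mathcal F_k-D^0]_{\lambda_k}\le\epsilon_k$.

(c) Changing $(U,h)$ admissibly beyond distance $\lambda_k\mathsf L$ from a bond changes $\mathcal F_k$ on that bond by $O(\phi^\infty)$.

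Section IV B is the case $k=1$. Assume the claim for $k$, and write $\lambda=\lambda_k$ and $\Lambda=b\lambda$.

**Construction of $\mathcal F_{k+1}$.** By (6), $\|(\mathcal K_{2\lambda}-\mathcal K_\lambda)D\|_\lambda\lesssim[D]_\lambda$. A partition of unity gives $[D]_{\lambda'}\lesssim(\lambda'/\lambda)[D]_\lambda$ for $\lambda'\ge\lambda$. Summing over dyadic scales,

$$\|(\mathcal K_\Lambda-\mathcal K_\lambda)D\|_\lambda\lesssim b\,[D]_\lambda . \tag{15}$$

The transverse part of $D^1$ sums to zero, so $[D^0]_{\lambda'}\lesssim\phi^{1-\kappa}$ for every $\lambda'\ge\lambda_1$. Hence $\|(\mathcal K_\Lambda-\mathcal K_\lambda)D^0\|_\lambda\lesssim\phi^{1-2\kappa}$.

Given $\|h\|_\Lambda<\delta_k/4$, we solve

$$\hat h=(\mathcal K_\Lambda-\mathcal K_\lambda)\mathcal F_k(U,h+\hat h).$$

The right side has norm at most $\delta/b$. By (b), (15) and Cauchy's estimate, its Lipschitz constant on $\|\hat h\|_\lambda\le\delta_k/4$ is $O(b\epsilon_k/\delta)=O(\phi^{0.15})$. There is thus a unique fixed point. The definition $\mathcal F_{k+1}(U,h)=\mathcal F_k(U,h+\hat h)$ satisfies (a).

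**Proof of (c).** Take two sets of data that agree on a box of radius $\Lambda\mathsf L$. Let $E(\rho)$ be the norm $\|\hat h_1-\hat h_2\|_\lambda$ restricted to the concentric box of radius $\rho$. Let $\psi$ be a cutoff falling from one to zero between the radii $\rho-\Lambda$ and $\rho$.

By (c) at level $k$, in the smaller box we may replace the second set of data by $U_1$ and $h_1+\hat h_1+\psi(\hat h_2-\hat h_1)$. The Lipschitz bound then gives

$$E(\rho-3\Lambda)\le C\phi^{0.15}E(\rho)+O(\phi^\infty).$$

Iterating $\mathsf L/4$ times proves (c) at level $k+1$.

**Proof of (b).** The longitudinal part of the seminorm is $O(\epsilon_k)$ by a partition of unity. For a transverse direction $\mu$, let $\theta_p$ be the partition of unity by products of tent functions centred at the points $p\in\lambda^2\mathbb Z\times\lambda\mathbb Z^{d-1}$. Let $U_p$ be the part of $U$ within distance $2\lambda\mathsf L$ of $p$. For a constant field $s$ with $|s|<\delta_k$, define

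$$X_p(s)=\sum\theta_p\,[\mathcal F_k(U_p,s)-D^0]^\mu=\epsilon_k\lambda^{Q-1}\sum_{m\ge0}\xi_{pm}(s/\delta_k)^m .$$

Set $X_p=0$ if $U_p\notin\mathcal A_k$; w.h.p. this occurs for no $p$. By (b) and Cauchy's estimate, $|\xi_{pm}|\lesssim1$.

Let $\chi$ be a test function at scale $\Lambda$. Its support meets $O(b^Q)$ of the tents. In each tent we replace $\chi$ by $\chi(p)$, drop $\hat h$, and replace $(U,h)$ by $(U_p,h(p))$. By (c), the last replacement involves only the variation of $h$ over a distance $O(\lambda\mathsf L)$, which is $O(\delta\mathsf L/b)$. By (b) and Cauchy's estimate, each replacement costs $O(\epsilon_k\lambda^{Q-1}\mathsf L/b)$. Thus

$$\sum\chi\,[\mathcal F_{k+1}-D^0]^\mu=\epsilon_k\lambda^{Q-1}\Big[\sum_{m}\sum_p\varphi_m(p)\,\xi_{pm}+O(\mathsf Lb^{Q-1})\Big], \tag{16}$$

where $\varphi_m=\chi\,(h/\delta_k)^m$ satisfies $\|\varphi_m\|_\Lambda\le4^{-m}$. The terms with $m>\mathsf L$ are negligible.

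By convexity, only $O(\mathsf L^Cb^{Q-1})$ of these $p$ lie within distance $2\lambda\mathsf L$ of the boundary of the region. We bound their terms directly. For every other $p$, the reflection of $y_\mu$ about $p_\mu$ preserves the law of $U_p$ and reverses $X_p$. Hence $\mathbb E\xi_{pm}=0$.

These centred variables split into $O(\mathsf L^C)$ families, each consisting of independent variables. By Hoeffding's inequality, w.h.p. their sum over every parabolic dyadic cell of $2^{lQ}$ grid points is at most $\mathsf L^C2^{lQ/2}$.

Now write $\varphi_m$ as a telescoping sum of functions constant on dyadic cells, as in matching estimates [14]. The increment at level $l$ is $O(4^{-m}2^l/b)$. Since $Q>2$,

$$\Big|\sum_p\varphi_m(p)\xi_{pm}\Big|\lesssim4^{-m}\mathsf L^C\sum_{2^l\le b}\Big(\frac b{2^l}\Big)^Q2^{lQ/2}\,\frac{2^l}b\lesssim4^{-m}\mathsf L^Cb^{Q-1}.$$

This holds simultaneously for all $\chi$ and $h$. By (16), w.h.p. $[\mathcal F_{k+1}-D^0]_\Lambda\lesssim\mathsf L^C\epsilon_k$, which is less than $\epsilon_{k+1}$.

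Define $\mathcal A_{k+1}$ as the set of $U\in\mathcal A_k$ for which (b) holds at level $k+1$. This class has the required invariance. Each step loses only a fixed power of $\phi$ in the failure probability, so the induction is complete.

**Removal of the cutoff.** At most $N_*=\phi^{-d(K+2)}$ sites lie within distance $\ell$ of $\Omega$. Choose $k_*$ so that $\lambda=\lambda_{k_*}\ge N_*^6\phi^{-5}$.

If $\|D\|_{\ell^1}<N_*^3$, then $h=(\mathcal K-\mathcal K_\lambda)D$ satisfies $\|h\|_\lambda+\|h\|_{\ell^2}\le\phi^2$. Beyond distance $\ell$ from $\Omega$, the source $\mathcal F_{k_*}(U,h)$ equals $2gt\,v_iv_j$ with $|v|\le\phi^\kappa$. The longitudinal kernel of $\mathcal K_\lambda$ has $\ell^1$ norm $O(\ln\lambda)$. A Neumann series, convergent in both $\ell^\infty$ and $\ell^2$, therefore gives $\|v\|_{\ell^2}\lesssim N_*$. Hence $\|\mathcal F_{k_*}(U,h)\|_{\ell^1}\lesssim N_*^2$.

By Cauchy's estimate, the map $D\mapsto\mathcal F_{k_*}(U,(\mathcal K-\mathcal K_\lambda)D)$ is a contraction on the ball of radius $N_*^3/2$. Its fixed point gives a real $\ell^2$ solution of (4), with $n$ within $\phi^\kappa$ of $[0,1]$. By (5) and Lemma 1, this is the steady state.

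The steady state thus solves (12) with the field $h_*=(\mathcal K-\mathcal K_{\rm s})D$, and its source $D$ satisfies (b) at every level. By (15),

$$\sup|h_*-(\mathcal K-\mathcal K_{\rm s})D^0|\lesssim\sum_kb\epsilon_k+\phi^2\lesssim\phi^{1.05}. \tag{17}$$

Combining (13) and (17), w.h.p.

$$\Big|v-\sum_jw(\cdot-j)\Big|\lesssim\phi^{1.05}+W*S_* .$$

Since $\mathbb ES_*\lesssim\delta^2$, the right side has mean $O(\phi^{1.05})$. On the exceptional event the left side is $O(\ln(1/\phi))$. Proposition 1 follows. ∎

## V. Local Variations of Forces

Condition on an impurity at a bulk site, which we take as the origin. Let $U^-=U\setminus\{0\}$ and

$$\mathcal S=\sum_{j\in U^-}w_\infty(-j).$$

**Proposition 2.** *There is a random variable $\mathcal E\ge0$ with $\mathbb E\mathcal E\lesssim\phi^{1.05}$ such that*

$$|f-f_1-f_1'\mathcal S|\le C\sum_{j\in U^-}\langle j\rangle^{-Q-1}+\mathcal E. \tag{18}$$

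*Proof.* The conditioning costs one power of $\phi$ in the failure probabilities, and we absorb the exceptional event into $\mathcal E$. If another impurity lies within a large fixed distance $\rho_0$, both $f$ and $\mathcal S$ are bounded and (18) is trivial. Assume that there is none.

Let $v^-$ solve (12) for the sparse configuration $U^-$ with the same field $h_*$, and put $H=v^-(0)$. By (13) and (17),

$$v^-(r)=\sum_{j\in U^-}w(r-j)+\mathcal E^-(r),\qquad\mathbb E|\mathcal E^-(r)|\lesssim\phi^{1.05}. \tag{19}$$

Let $w^H$ be the one-impurity wake at bath fraction $n_0+H$, with the convention $w^H(0)=-H$. Then $w^H=\mathcal KD^H$, where

$$D^H=\mathcal D_{\{0\}}(H+w^H)-2gtH^2=O(\langle r\rangle^{-Q}).$$

Take $u=v^-+w^H$ as an approximation to $v$. Its residual is $S=\mathcal D_U(u)-\mathcal D_{U^-}(v^-)-D^H$. On open bonds this equals

$$2gt\,[(v^-_i-H)w^H_j+w^H_i(v^-_j-H)].$$

It is $O(|v^--H|)$ on the bonds of the origin, and $O(\langle r\rangle^{-Q})$ on the other closed bonds.

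For large $\rho_0$, the field $n_0+u$ lies within $\eta$ of $[0,1]$, because $v^--H$ is small near the origin and $w^H$ is small elsewhere. Moreover $(\mathcal K-\mathcal K_{\rm s})D^H=O(\phi^{4/3})$. Equation (5) and Lemma 3 give $|v-u|\lesssim W*|S|+\phi^{4/3}$. Evaluating at $\pm\mathbf e$,

$$|f-f_1(n_0+H)|\lesssim\phi^{4/3}+\sum_r\langle r\rangle^{-Q-\beta}\big(|v^-(r)-H|+1_{U^-}(r)\big).$$

Split the sum at $\|r\|=\|j\|/2$. Then (7) and $\beta>1$ yield

$$\sum_r\langle r\rangle^{-Q-\beta}|w(r-j)-w(-j)|\lesssim\langle j\rangle^{-Q-1}.$$

Finally, $f_1(n_0+H)=f_1+f_1'H+O(H^2)$, and

$$H^2\lesssim\sum_{j\in U^-}\langle j\rangle^{-2Q}+\Pi^-(0)+|\mathcal E^-(0)|,$$

where $\Pi^-$ is computed for $U^-$. Inserting (19) and (7) proves (18). ∎

The same proof applies to any smooth function of the densities adjacent to the impurity, with $f_1$ replaced by its one-impurity value.

The sum in (18) exceeds $s$ with probability at most

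$$\phi\sum_j\min\big(1,\langle j\rangle^{-Q-1}/s\big)\lesssim\phi\,s^{-Q/(Q+1)}.$$

Hence, for every fixed $\vartheta>0$ and $s\to0$,

$$\mathbb P\big[|f-f_1-f_1'\mathcal S|>\vartheta s\big]=o(\phi/s). \tag{20}$$

By Proposition 1 and (7), the same bound holds for $v(0)-\mathcal S$ in the unconditioned ensemble. It remains to study $\mathcal S$, which is a sum of independent terms.

### A. The Lorentzian core

We first show that distant impurities cause no systematic shift:

$$\sum_{r\in-\Omega,\ x>x_0}w_\infty(r)\to0\qquad(x_0,R\to\infty). \tag{21}$$

Since $\int\Phi=0$, Poisson summation makes each complete plane sum of $w_\infty$ exponentially small in $x$.

Let the upstream axis leave $\Omega$ at distance $x_*$, which is of order $R$. For $|x-x_*|>R^{2/3}$, convexity implies that a transverse disc about the axis, of radius of order $R^{2/3}$, lies entirely inside or entirely outside $\Omega$. The wake has width $O(R^{1/2})$, so these planes are complete or empty up to negligible Gaussian tails. The remaining planes contribute $O(R^{2/3}/R)$, because $\sum_y|w_\infty|\lesssim1/x$. This proves (21).

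Split $\mathcal S$ at $x=\xi\phi^{-2/Q}$. The far part has mean $o(\phi)$ by (21), and variance $O(\phi^2\xi^{-Q/2})$.

In the near part, rescale $x$ by $\phi^{-2/Q}$ and $y$ by $\phi^{-1/Q}$. By (2), the rescaled cluster exhausts space. The logarithm of the characteristic function of the near part divided by $A\phi$, at argument $\tau$, is then a Riemann sum converging to

$$\frac{2}{Q\pi^\nu}\int d\zeta\int_0^{q(\xi)}\big(e^{i\tau\Phi(\zeta)/q}-1\big)\,dq .$$

Here we used $dx\,dy=(2/Q\pi^\nu)\,dq\,d\zeta$. For large $q_*$,

$$\int_0^{q_*}(e^{i\alpha/q}-1)\,dq=-\frac\pi2|\alpha|+i\alpha\Big(\ln\frac{q_*}{|\alpha|}+\text{const}\Big)+O(\alpha^2/q_*).$$

The divergent logarithm drops out because $\int\Phi=0$. Also $\int|\Phi|=2\pi^\nu\nu^\nu e^{-\nu}/\Gamma(\nu)$. As $\xi\to\infty$, the limit is therefore $-\sigma_d|\tau|+im_d\tau$. Together with (20), taken at $s=\phi$, this proves i) and the first statement of ii).

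At fixed $\xi$, the near part depends, up to negligible tails, only on impurities within Euclidean distance $o(R)$. The number of impurities tends to infinity. The cluster average of any bounded Lipschitz function of the near part divided by $\phi$ thus has vanishing variance. Dropping the far part and a thin boundary layer changes the average by an amount whose mean can be made arbitrarily small. This proves the statement about the histogram.

### B. The heavy tails

By (7), as $s\to0$ the number of sites with $\pm w_\infty>s$ is asymptotic to

$$\frac{2}{Q\pi^\nu}\cdot\frac As\cdot\frac12\int|\Phi|\,d\zeta=\frac{A\sigma_d}{\pi s}. \tag{22}$$

For $s\gg\phi$, all these sites lie in $-\Omega$.

Fix a small $\vartheta$, and call a term of $\mathcal S$ *large* if its modulus exceeds $\vartheta s$. Two large terms occur with probability $O((\phi/\vartheta s)^2)=o(\phi/s)$.

By (22), the sum of the other terms has variance $O(\phi\vartheta s)$. Its mean is $O(\phi)$. Indeed, (21) covers the region $x>C(\vartheta s)^{-2/Q}$, and in the remaining slab the sum of $\min(|w_\infty|,\vartheta s)$ is bounded. By Chebyshev's inequality, the modulus of this sum exceeds $\vartheta^{1/3}s$ with probability $O(\vartheta^{1/3}\phi/s)$.

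The tail is thus set by a single large term. Letting $\vartheta\to0$ after $\phi\to0$, we obtain

$$\mathbb P[\pm\mathcal S>s]\sim\frac{A\sigma_d\,\phi}{\pi s}.$$

With (20), this proves (3) and completes the theorem. ∎

Exclusion imposes $|f|\le1$, which cuts off the tails. Integrating (3) shows that $\mathbb E|f-f_1|^m$ is of exact order $\phi$ for every $m>1$. The standard deviation is therefore of order $\phi^{1/2}$, far above the typical deviation $\phi$, and the kurtosis diverges as $1/\phi$.

## VI. Conclusions

In a dilute random cluster, the heavy tails observed in [2] have an exact form. The local density and the drag are Lorentzian. The probability that the drag deviates by more than $s$ in a given direction is $\gamma/(\pi s)$ throughout the range $\phi\ll s\ll1$. The exponent and the symmetry of the tails do not depend on dimension, drive, bath fraction or the convex shape of the cluster. The nonlinearity enters only through the one-impurity quantities $A$, $f_1$ and $f_1'$, which are explicit at weak drive.

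The result concerns the mean-field kinetics of [1,2] and is asymptotic in $\phi$. We give no error bound at the densities $\phi\approx0.07$ used there. Half filling is not covered. Neither is the limit $R\to\infty$ at fixed $\phi$, where arbitrarily deep traps appear [15].

## Appendix A: Finite groups of impurities

*Proof of Lemma 1.* We use the $\ell^1$ comparison argument for conservation laws [16]. As after (4), $z$ vanishes off $V$. On $V$ it satisfies

$$\sum_j(\alpha_{ij}z_i-\alpha_{ji}z_j)=0,$$

where the sum runs over open bonds. The rates are $\alpha_{ij}=1$ transversally and

$$\alpha_{i,i\pm\mathbf e}=1\pm g(1-2n_0-2u_{i\pm\mathbf e})>0 .$$

The source $\mathcal D'_U(u)z$ lies in $\ell^1$, and $\sum_y\langle r\rangle^{1-Q}\lesssim(1+|x|)^{-1/2}$. Hence $m(x)=\sum_y|z|$ is finite and tends to zero as $x\to\pm\infty$.

The triangle inequality gives

$$\sum_j(\alpha_{ij}|z_i|-\alpha_{ji}|z_j|)\le0 .$$

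The flux of $|z|$ through a plane is therefore nonincreasing in $x$. It vanishes at both ends, so it is identically zero, and equality holds at every site.

Far downstream the rates tend to $1\pm a$, and zero flux gives $m(x+1)\ge(1+a)m(x)$. Thus $m(x)=0$ for large $x$. Equality at a zero of $z$ forces its neighbours to vanish, so $z=0$ on the connected set $V$.

If $z$ is merely bounded and $|u|\lesssim\langle r\rangle^{1-Q}$, the source lies in $\ell^{7/4}$ and its transverse part has finite support. Young's inequality then gives $z\in\ell^2$, and the first case applies. ∎

*Proof of Lemma 2.* Uniqueness follows from (5) and Lemma 1.

**Regularization.** For $0<\mu\le1$, consider $\mu v+\operatorname{div}J=0$. The map

$$v\mapsto\frac{4d\,v-\operatorname{div}J}{4d+\mu}$$

is monotone, preserves $0\le n\le1$, and contracts $\ell^1$ distances by the factor $4d/(4d+\mu)$. So there is a solution $v\in\ell^1$.

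Multiply the equation by $v$, sum, and use (9). The $\Psi$ terms telescope to the sites adjacent to impurities, giving

$$\mu\|v\|_2^2+\tfrac13\sum\Delta^2\le C.$$

Here and below, constants depend on $|U|$ but not on $\mu$. For one impurity the right side is $\Psi(n_{-\mathbf e})-\Psi(n_{\mathbf e})$. Fatou's lemma then gives the inequality used after (9).

**A uniform bound.** Put $\theta_i=J_{i,i+\mathbf e}-j_0$. Then $\|\nabla\theta\|_2+\|J^y\|_2\le C$ and $\|\theta\|_2\le C(1+\|v\|_2)$. The conservation law reads

$$\theta_i-\theta_{i-\mathbf e}=-\operatorname{div}_yJ^y-\mu v_i .$$

Multiplying by $\theta_i+\theta_{i-\mathbf e}$ and summing over a half-space gives $\sum_y\theta^2\le C$ in every plane. On each transverse lattice line,

$$\sum\theta^6\le4\Big(\sum\theta^2\Big)^2\sum(\nabla\theta)^2 .$$

Hence $\|\theta\|_6\le C$. The function $2gv(1-2n_0-v)$ differs from $\theta$ by a term bounded in $\ell^2$, so it too is bounded in $\ell^6$.

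Consider the finite set where $n>1/2$. On each of its boundary bonds, either $|v_i-v_j|$ or $|v(1-2n_0-v)|$ at the outer end is bounded below. Its perimeter is therefore bounded. Since $d\ge2$, so is its volume. Outside this set, $1-2n_0-v\ge1/2-n_0$. Thus $\|v\|_6\le C$.

**Decay.** A subsequential limit as $\mu\to0$ solves (4), so

$$|v|\le C\sum_{j\in U}\langle r-j\rangle^{1-Q}+C\langle\cdot\rangle^{-Q}*v^2 . \tag{23}$$

Two applications of Young's inequality give $\|v\|_{8/5}\le C$. In particular, $v$ is a steady state.

Moreover, $v$ tends to zero with the distance from $U$, uniformly at fixed $|U|$. Otherwise a sequence of translates would converge to a nonzero steady state without impurities, contradicting uniqueness. For large $\rho$, the function $\omega=|v|1_{\operatorname{dist}(r,U)>\rho}$ is therefore small in $\ell^{5/3}$.

By Hölder's inequality and $\langle\cdot\rangle^{-0.45Q}\in\ell^{5/2}$, the operator $\varphi\mapsto\langle\cdot\rangle^{-Q}*(\omega\varphi)$ has small norm in two spaces: $\ell^\infty$, and the supremum norm with weight $\sum_j\langle r-j\rangle^{-0.55Q}$. Iterating (23) bounds $|v|$ by a multiple of this weight. Then $v^2$ decays with exponent $1.1Q>Q$, and one more use of (23) proves the lemma. ∎

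## Appendix B: Proof of Lemma 3

Let $T=\mathcal K_{\rm s}\mathcal D_U'(u)$. Let $\mathcal W$ be either the constant $1$ or a translate $W(\cdot-r_0)$. We work in the norm $\sup|z|/\mathcal W$.

**The distant part of $T$ is small.** The range of $T$ is $O(\lambda_1)$, over which the exponential factor in $W$ changes by a bounded ratio. Consider a dyadic shell $\langle r-r'\rangle\sim\sigma$. The $\phi^\kappa$ part of the bound on $u$ contributes $O(\phi^\kappa)\mathcal W(r)$ per shell to $\sum_{r'}|T(r,r')|\mathcal W(r')$.

For the rest, the sum of $|T(r,r')|$ over the part of the shell inside a box of radius $\tau\lesssim\sigma$ is at most

$$C\sigma^{1-Q}N(\tau)+C\sigma^{-Q}\tau N(\tau)\lesssim\sigma^{1-Q}N(\tau).$$

The first term comes from closed bonds and the second from $u$.

Where $\langle r'-r_0\rangle\sim\tau\le\sigma$, we have $\mathcal W(r')\lesssim(\sigma/\tau)^\beta\mathcal W(r)$. Elsewhere $\mathcal W(r')\lesssim\mathcal W(r)$. By (11), the shell therefore contributes $O(\sigma^{-0.01})\mathcal W(r)$. Summing over shells,

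$$\sum_{\langle r-r'\rangle\ge\rho}|T(r,r')|\,\mathcal W(r')\lesssim\big(\rho^{-0.01}+\phi^\kappa\ln\lambda_1\big)\mathcal W(r). \tag{24}$$

**A uniform lower bound.** We use the limit-operator argument [17]. Suppose that, along a sequence $\phi\to0$, there are $z$ of norm one with $(I-T)z\to0$ in norm. Move the origin to a site where $|z|\ge\mathcal W/2$, and divide $z$ by the value of $\mathcal W$ there.

Along a subsequence, everything converges pointwise. The limiting configuration $U_\infty$ has at most $M$ impurities. The limiting field $u_\infty$ is real and $O(\langle r\rangle^{1-Q})$. The normalized weights converge to a bounded function, so the limit $z_\infty$ is bounded and nonzero.

By (24) we may pass to the limit in the equation, obtaining $z_\infty=\mathcal K\mathcal D'_{U_\infty}(u_\infty)z_\infty$. This contradicts Lemma 1. Hence $I-T$ is uniformly bounded below.

**Invertibility.** The columns of $T$ within distance $\phi^{-\kappa}$ of $U$ form an operator of finite rank. The remaining columns form an operator of norm $O(\phi^\kappa\ln\lambda_1)$. So $I-T$ is Fredholm of index zero, and the lower bound makes it uniformly invertible in each of these norms.

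Finally, if $|F|\le W*S$, write $F=\sum_{r_0}S(r_0)F_{r_0}$ with $|F_{r_0}|\le W(\cdot-r_0)$. Summing the corresponding solutions gives the bound $O(W*S)$. ∎

## References

[1] O. V. Kliushnychenko and S. P. Lukyanets, Phys. Rev. E **98**, 020101(R) (2018).

[2] O. V. Kliushnychenko and S. P. Lukyanets, arXiv:2012.09266.

[3] O. V. Kliushnychenko and S. P. Lukyanets, Phys. Rev. E **95**, 012150 (2017).

[4] S. Leitmann and T. Franosch, *Nonlinear response in the driven lattice Lorentz gas*, arXiv:1311.1321.

[5] J. Holtsmark, Ann. Phys. (Leipzig) **363**, 577 (1919).

[6] P. W. Anderson, Phys. Rev. **82**, 342 (1951).

[7] I. M. Zaid, J. Dunkel and J. M. Yeomans, J. R. Soc. Interface **8**, 1314 (2011).

[8] A. Nota, S. Simonella and J. J. L. Velázquez, arXiv:1707.04193.

[9] M. Duerinckx and A. Gloria, *The Clausius–Mossotti formula*, arXiv:2211.05379.

[10] F. Spitzer, *Principles of Random Walk* (Springer, 1976).

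[11] B. P. Watson and P. L. Leath, Phys. Rev. B **9**, 4893 (1974).

[12] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[13] J. Bricmont and A. Kupiainen, *Random walks in space time mixing environments*, arXiv:0805.3455.

[14] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984).

[15] A. Fribergh and A. Hammond, arXiv:1103.1371.

[16] S. N. Kružkov, Math. USSR Sb. **10**, 217 (1970); M. G. Crandall and L. Tartar, Proc. Amer. Math. Soc. **78**, 385 (1980).

[17] V. Rabinovich, S. Roch and B. Silbermann, *Limit Operators and Their Applications in Operator Theory* (Birkhäuser, 2004).
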